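\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\Sp}{\operatorname{Sp}}

\title{Subflexibility via the Maslov class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Murphy and Siegel that every flexible Weinstein manifold is Weinstein homotopic to one with a nonflexible sublevel set. The sublevel set comes from one explicit Legendrian front, and its nonflexibility comes from Viterbo's theorem on the Maslov class of Lagrangian tori in $\C^N$. Neither Floer theory nor Lefschetz fibrations are used.
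\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In dimensions six and higher, Weinstein handles attached along Murphy's loose Legendrians \cite{Mur} carry no information beyond topology. Cieliebak--Eliashberg \cite{CE} called the manifolds built from such handles \emph{flexible} and classified them by an h-principle. Their definition refers to a handle decomposition, and they asked whether it survives Weinstein homotopies. Murphy--Siegel showed that it does not, even if one is allowed to homotope each sublevel set separately.

\begin{thm}[Murphy--Siegel \cite{MS}]\label{thm:main}
Any flexible Weinstein manifold of dimension $2n\geq 6$ is Weinstein homotopic to one which has a nonflexible sublevel set.
\end{thm}

The original proof, which is the only one we know of, detects nonflexibility by twisted symplectic cohomology. This invariant is shown to vanish for flexible domains by combining a K\"unneth formula, the transfer map, flexibility of products and the Lagrangian caps h-principle \cite{EM}. It is shown to be nonzero for the examples by Siegel's companion paper \cite{Sie}, applied to a Lefschetz fibration on an exotic ball whose own symplectic cohomology is controlled by \cite{McL,AS}. In this paper we prove Theorem \ref{thm:main} without any of these tools, in the following form.

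\begin{thm}\label{thm:ball}
For every $n\geq 3$, the standard ball $B^{2n}$ has, after a Weinstein homotopy, a nonflexible sublevel set which is almost symplectomorphic to $D^*(S^2\times T^{n-3})\times D^2$.
\end{thm}

Our point of departure is that $T^*S^2\times\C$ is a symplectic reduction of $T^*S^3\times\C$, and that compact pieces of the latter fit inside $\C^4$. Changing the level of the reduction gives the small non-exact deformations of $T^*S^2\times\C$. A Lagrangian torus in such a deformation therefore lifts to a Lagrangian torus in $\C^4$, and Viterbo's theorem \cite{Vit} bounds its Maslov number. We build a sublevel set $W$ of the ball which would be $T^*S^2\times \C$ if it were flexible, and whose small deformations contain a torus violating this bound. Apart from standard handle theory and neighborhood theorems, the inputs are Viterbo's theorem, the h-cobordism theorem and the uniqueness theorem for flexible structures.

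Several ideas are borrowed. The plan of starting from an exotic ball, adding a $2$-handle, modifying the critical handles and then taking products is that of \cite{MS}. Telling Weinstein manifolds apart by the Lagrangians in their deformations is due to Harris \cite{Har}, following a suggestion of Seidel and his work on squared Dehn twists \cite{Sei}. Harris also observed that such Lagrangians arise by opening up a collapsed circle, and the formula we use for this is the smoothing of the Harvey--Lawson cone \cite{HL}. It is remarked in \cite{MS} that nonflexibility seems hard to extract from such Lagrangians, since the deformations are not exact at infinity; the lift to Euclidean space is our way around this. Lifting Lagrangians through circle bundles is familiar from \cite{Bir}. Our local model takes the place of the looseness criterion of \cite{CMP}, and is a case of removing a Lagrangian cocore as in \cite{EGL,LS}. Our exotic ball is modeled on the examples of \cite{SS,McL,AS}.

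\begin{remark}
The paper \cite{MS} also gives finer information about the twisted symplectic cohomology of its examples. We make no claim about that invariant.
\end{remark}

After fixing conventions in \S\ref{sec:background}, we prove the Maslov bound in \S\ref{sec:maslov}. The domain $W$ and its deformations are constructed in \S\ref{sec:subflex}. In \S\ref{sec:applications} we supply the torus and deduce the two theorems.

\section{Background}\label{sec:background}

\subsection{Weinstein structures}\label{subsec:weinstein}

We follow \cite{CE} and pass freely between a Weinstein domain and its completion. Homotopic domains have completions which are symplectomorphic by a map isotopic to the identity \cite[Proposition 11.8]{CE}. Write $A\prec B$ if $A$ is deformation equivalent to a regular sublevel set of a structure homotopic to $B$. We need three elementary properties.
\begin{itemize}
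\item The relation $\prec$ is transitive, since by Gray's theorem a homotopy of a sublevel set extends over the handles above it.
\item $B^{2n}\prec M$ for every Weinstein manifold $M^{2n}$: take a level just above the lowest critical point.
\item If $A\prec B$, then $A\times F\prec B\times F$. Indeed, raise the critical values of $B$ outside $A$ until they exceed those inside $A$ by more than the spread of the critical values of $F$. Some sublevel set of $B\times F$ then contains exactly the critical points of $A\times F$.
\end{itemize}

\subsection{Looseness and flexibility}

We only need loose charts in dimension five. Let $\gamma$ be a Legendrian arc in a Darboux box $(B^3,\alpha_0)$, whose front has one cusp and one transverse crossing, and which has a single Reeb chord, of action $\mathfrak a$. A \emph{loose chart} is a copy of the pair
\[
\bigl(B^3\times\{|\theta|,|c|\leq\rho\},\ \gamma\times\{c=0\}\bigr),\qquad \mathfrak a<2\rho^2,
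\]
with contact form $\alpha_0+c\,d\theta$. In our application $\mathfrak a/\rho^2$ is arbitrarily small. A Legendrian link is \emph{loose} if each component has a loose chart missing the others. As in \cite{MS}, a Weinstein structure of dimension at least six is \emph{flexible} if it is homotopic to one whose critical handles are attached along loose links. In particular subcritical structures are flexible.

\begin{thm}[{\cite[Chapter 14]{CE}}]\label{thm:CE}
Two flexible Weinstein structures on a domain of dimension at least six are Weinstein homotopic if their symplectic forms are homotopic through nondegenerate two-forms.
\end{thm}

\subsection{Traces of Legendrian isotopies}\label{subsec:trace}

We recall a formula of Eliashberg--Gromov \cite{EG}. Let $j_t$, $t\in\R$, be a compactly supported Legendrian isotopy in $(Y,\alpha)$ which is constant for $|t|$ large. Put $h=\alpha(\bdy_tj_t)$ and let $R^h$ denote the time $h$ Reeb flow. The \emph{trace}
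\[
(t,x)\mapsto\bigl(t,R^{h(t,x)}(j_t(x))\bigr)\in\R\times Y
\]
pulls $e^t\alpha$ back to $e^t(h\,dt+dh)=d(e^th)$. If the isotopy is run slowly then $h$ is $C^1$-small, so the trace is an embedded Lagrangian cylinder.

\section{The Maslov class and flexibility}\label{sec:maslov}

A trivialization $\Theta$ of the canonical bundle of a symplectic manifold assigns a Maslov class in $H^1(L;\Z)$ to each Lagrangian $L$. It does the same for all nearby symplectic forms. The only rigidity theorem we use is the following.

\begin{thm}[Viterbo \cite{Vit}]\label{thm:viterbo}
Every embedded Lagrangian torus in $\C^N$ contains a loop whose Maslov index lies in $[2,N+1]$.
\end{thm}

Fix $n\geq3$, put $k=n-3$, and consider the subcritical Weinstein manifold
\[
E=T^*(S^2\times T^k)\times\C
\]
with its symplectic form $\omega$. Let $e\in H^2(E;\Z)$ be the pullback of a generator of $H^2(S^2;\Z)$, and let $\Theta$ be any trivialization of the canonical bundle of $E$.

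\begin{prop}\label{prop:bound}
Let $K\subset E$ be compact, and let $\Omega$ be a closed two-form near $K$ which represents a nonzero real multiple of $e$. For all sufficiently small $s>0$, every Lagrangian torus in $(K,\omega+s\Omega)$ contains a loop whose Maslov index lies in $[2,n+2]$.
\end{prop}

\begin{proof}
The Hopf action on $S^3$ lifts to $P=T^*(S^3\times T^k)\times\C$. The zero level $N$ of its moment map is a circle bundle $\pi:N\to E$ with Euler class $\pm e$, and $\omega_P|_N=\pi^*\omega$. Along $N$ we have $TP\cong\pi^*TE\oplus\C$, canonically up to homotopy. Since $N$ is a deformation retract of $P$, the trivialization $\Theta$ induces a trivialization $\wt\Theta$ of the canonical bundle of $P$.

We first note that, after rescaling, any compact subset of $P$ embeds symplectically in $\C^{n+1}$ so that $\wt\Theta$ is homotopic to the standard trivialization. Indeed, $S^3\times T^k\subset\R^4\times\C^k\subset\C^{n+1}$ is isotropic, and its symplectic normal bundle is a trivial complex line bundle. Each framing of this bundle gives a symplectic embedding of a neighborhood of $S^3\times T^k\subset P$. Changing the framing by a map to $U(1)$ changes the induced trivialization by the same map, so some framing induces $\wt\Theta$. The backward Liouville flow carries any compact set into the neighborhood.

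By the assumption on $\Omega$, over a neighborhood of $K$ there is a one-form $A$ on $N$ which is a nonzero multiple of a connection form and satisfies $dA=\pi^*\Omega$. On $N\times\R_s$ consider
\[
\pi^*\omega+d(sA)=\pi^*(\omega+s\Omega)+ds\wedge A.
\]
This form is symplectic near $s=0$ and restricts to $\omega_P|_N$ on $s=0$. By the coisotropic neighborhood theorem \cite{Got}, a neighborhood of $\pi^{-1}(K)\times\{0\}$ embeds symplectically in $P$, by a map extending the inclusion of $\pi^{-1}(K)$.

Now let $L\subset K$ be a Lagrangian torus for $\omega+s\Omega$, with $s>0$ small. Then $\wt L=\pi^{-1}(L)\times\{s\}$ is Lagrangian in $P$. Since $s\Omega|_L=-\omega|_L$ is exact and $H^2(L;\Z)$ is torsion-free, we have $e|_L=0$, so $\wt L$ is a torus. The connection splits the tangent bundle along $\wt L$ symplectically as $\pi^*(TE,\omega+s\Omega)\oplus\C$, and in this splitting $T\wt L=\pi^*TL\oplus\R$. Hence the Maslov class of $\wt L$ is the pullback of that of $L$. Apply Theorem \ref{thm:viterbo} to the image of $\wt L$ in $\C^{n+1}$.
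\end{proof}

\section{Subflexibilization}\label{sec:subflex}

\subsection{A local model}

Give $\R^5=\C^2\times\R$ the coordinates $(a,b,z)$ and the contact form $\alpha=dz+\la_a+\la_b$, where $\la_a=\frac12|a|^2\,d\arg a$. The circle acts by $(e^{i\theta}a,e^{-i\theta}b,z)$. On $\{a\neq0\}$ we have coordinates
\[
\theta=\arg a,\qquad \beta=e^{i\theta}b,\qquad c=\tfrac12(|a|^2-|b|^2),\qquad z,
\]
subject only to $2c+|\beta|^2>0$. In these coordinates
\begin{equation}\label{eq:alpha}
\alpha=\alpha_0+c\,d\theta,\qquad\text{where }\alpha_0=dz+\la_\beta.
\end{equation}
We regard $\alpha_0$ as a contact form on $\R^3=\C_\beta\times\R_z$ and call $\{\beta=0\}$ the \emph{axis}. If $\beta=r+ip$ and $w=z+rp/2$, then $\alpha_0=dw-p\,dr$. Fronts will be drawn in the $(r,w)$-plane.

The \emph{spin} of $\gamma\subset\R^3$ is
\[
\Sp(\gamma)=\{(|\beta|e^{i\theta},\beta e^{-i\theta},z):(\beta,z)\in\gamma,\ \theta\in S^1\}.
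\]
Call a properly embedded Legendrian half-line \emph{admissible} if it leaves the axis along a segment on which $z$ and $\psi=\arg\beta$ are constant, and never returns to the axis. Its spin is then a smooth Legendrian plane: the initial segment spins to a piece of the linear plane $\{b=e^{i\psi}\bar a\}$, and elsewhere we use \eqref{eq:alpha}. Two examples are
\[
u=\{r=0,\ p\leq0,\ z=0\},\qquad \ell=\{r\leq0,\ p=0,\ z=1\},
\]
with spins $U_0=\{b=-i\bar a,\ z=0\}$ and $\{b=-\bar a,\ z=1\}$. The front of $u$ is the single point $(0,0)$.

\begin{lemma}\label{lem:model}
There is a compactly supported isotopy $\gamma_\tau$, $\tau\in[0,1]$, of Legendrian half-lines in $\R^3\setminus u$, fixed near their initial point $(\beta,z)=(0,1)$, with the following properties.
\begin{enumerate}
\item $\gamma_\tau$ is admissible for $\tau\neq\frac12$, while $\gamma_{1/2}$ returns to the axis exactly once, at $z=-1$.
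\item $\Sp(\gamma_0)$ is Legendrian isotopic to $\Sp(\ell)$ in $\R^5\setminus U_0$, with compact support.
\item $\Sp(\gamma_1)$ is Legendrian isotopic in $\R^5$, with compact support, to a plane with a loose chart.
\end{enumerate}
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
\begin{scope}
\draw[dashed,gray] (0,-1.6)--(0,1.4);
\fill (0,0) circle (1.5pt) node[left]{$u$};
\draw[thick] (0,1)--(.5,1) .. controls (1.2,1) and (1.4,.2) .. (2,.2);
\draw[thick] (2,.2) .. controls (1.4,.2) and (.9,-.7) .. (0,-1)
 .. controls (-1.2,-1.4) and (-1,1) .. (-1.8,1)--(-2.1,1);
\end{scope}
\begin{scope}[xshift=5cm]
\draw[dashed,gray] (0,-1.6)--(0,1.4);
\fill (0,0) circle (1.5pt) node[left]{$u$};
\draw[thick] (0,1)--(.5,1) .. controls (1.2,1) and (1.4,.2) .. (2,.2);
\draw[thick] (2,.2) .. controls (1.4,.2) and (1.2,-1.72) .. (.6,-1.36)--(-.3,-.82)
 .. controls (-1,-.4) and (-1.1,1) .. (-1.8,1)--(-2.1,1);
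\end{scope}
\begin{scope}[xshift=10cm]
\draw[dashed,gray] (0,-1.6)--(0,1.4);
\draw[thick] (0,-1.18)--(.55,-1.18) .. controls (1,-1.18) and (1,.2) .. (2,.2);
\draw[thick] (2,.2) .. controls (1.4,.2) and (1.2,-1.72) .. (.6,-1.36)--(-.3,-.82)
 .. controls (-1,-.4) and (-1.1,1) .. (-1.8,1)--(-2.1,1);
\end{scope}
\end{tikzpicture}
\caption{Schematic fronts. Left: $\gamma_0$. Middle: $\gamma_1$, with the opposite slope below $u$. Right: once $u$ is forgotten, the endpoint can slide down.}
\label{fig:fronts}
\end{figure}

\begin{proof}
See Figure \ref{fig:fronts}. The front of $\gamma_0$ consists of the graphs of functions $f$ on $[0,1]$ and $g$ on $(-\infty,1]$, which meet in a cusp at $r=1$ and satisfy
\[
f=1\text{ near }0,\qquad g(0)=-1,\qquad g=1\text{ for }r\leq-1,\qquad g'>f'\text{ on }[0,1).
\]
To get $\gamma_\tau$, replace $g$ by $g_\tau=g-2\tau g'(0)\,r\kappa(r)$. Here $\kappa$ is a bump function equal to $1$ near $0$, with support so small that $g_\tau<0$ on it and $f=1$ on its nonnegative part. These fronts are embedded and miss $(0,0)$. Since $g_\tau'(0)=(1-2\tau)g'(0)$ and $g'(0)>0$, we get (1).

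The projection of $\gamma_0$ to the $\beta$-plane is embedded, because $g'>f'$, and it meets the slit $\{r=0,\ p\leq0\}$ only at its initial point. The slit plane is a disk. So this projection is isotopic to the negative real axis, with compact support, through curves with the same two properties which leave the origin along straight segments. Lift these curves to Legendrians starting at height $1$, inserting a bump far out on the negative real axis so that they also end at height $1$. The lifts are admissible and miss $u$, and spinning them gives (2).

For (3), choose a small $\delta>0$ with $g_1'<0$ on $[0,\delta]$. Consider all functions $\wt f$ on $[0,1]$ which are constant near $0$, agree with $f$ near $1$, and for which $D=\wt f-g_1$ satisfies
\[
D'>0\text{ on }[0,\delta],\qquad D>0\text{ on }[\delta,1).
\]
They form a convex set containing $f$. The graphs of $\wt f$ and $g_1$ are tangent only at the cusp, so each $\wt f$ defines an admissible half-line, whose spin is isotopic to $\Sp(\gamma_1)$. Choose $\wt f$ so that $D(\delta/2)=0$ and $D$ has a single critical point in $(0,1)$, of value $\mathfrak a$ as small as we like. Over $r\geq\delta/4$ we then see an arc with one cusp, one crossing and one Reeb chord, of action $\mathfrak a$. By \eqref{eq:alpha}, its spin is the product of this arc with $\{c=0\}$ in the region $\{r\geq\delta/4,\ |c|<\delta^2/32\}$. The range of $(\theta,c)$ does not depend on $\mathfrak a$, so for small $\mathfrak a$ this region contains a loose chart.
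\end{proof}

Fix a ball $\mathcal B\subset\R^5$ about the origin whose interior contains the loose chart and the supports of all these isotopies.

\subsection{The construction}

\begin{construction}\label{constr}
Let $X$ be a contractible Weinstein domain of dimension six. Present it as a subcritical domain $X_0$ with critical handles attached along a link $\La=\La_1\cup\dots\cup\La_m$. Away from $\La$, attach to $X_0$ a canceling pair of handles of indices $2$ and $3$. Let $W_0$ be $X_0$ with the $2$-handle, let $H$ be the $3$-handle, and let $U\subset\bdy(W_0\cup H)$ be the belt sphere of $H$. The Liouville flow identifies
\[
Y=\bdy(W_0\cup H)\setminus U
\]
with the complement in $\bdy W_0$ of the attaching sphere of $H$. We view $\La$ as a link in $Y$.

Choose $m$ disjoint Darboux charts along $U$, away from $\La$, in which $U$ is $U_0$ and which induce the same orientation on $U$. By the scaling $(\e a,\e b,\e^2z)$, each chart can be taken to be as large a ball in $\R^5$ as we like. Let $\mathcal B_i$ be the copy of $\mathcal B$ in the $i$th chart.

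We isotope $\La$ in $Y$ so that $\La\cap\mathcal B_i=\Sp(\ell)\cap\mathcal B_i\subset\La_i$. To do so, use linear Darboux coordinates $x,y$ on $\C^2$ and $\zeta=z+x\cdot y/2$, in which $\alpha=d\zeta-y\,dx$, $U_0=\{x=0,\zeta=0\}$ and $\Sp(\ell)=\{y=0,\zeta=1\}$. The half-space $\{\zeta>\frac12\}$ misses $U_0$. It contains a large standard Legendrian unknot with flat bottom $\zeta=1$ which meets $\mathcal B$ exactly in $\Sp(\ell)\cap\mathcal B$. Take the connected sum of $\La_i$ with this unknot along an arc missing the balls $\mathcal B_j$. This does not change the Legendrian isotopy class of $\La$ in $Y$.

For $\tau=0,1$, let $\La^\tau\subset Y$ be the result of replacing $\Sp(\ell)$ by $\Sp(\gamma_\tau)$ in every $\mathcal B_i$. By Lemma \ref{lem:model}(2), $\La^0$ is Legendrian isotopic to $\La$ in $Y$. Define $W$ by attaching critical handles to $W_0$ along $\La^1$.
\end{construction}

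\begin{prop}\label{prop:sub}
We have $W\prec B^6$, and $W$ is almost symplectomorphic to $D^*S^2\times D^2$.
\end{prop}

\begin{proof}
The spins $\Sp(\gamma_\tau)$ give a continuous homotopy from $\La^0$ to $\La^1$ in $Y$. Hence $W\simeq X\vee S^2\simeq S^2$ and $W\cup H\simeq X$ is contractible. Both domains have simply connected boundary, since their handles have index at most $3$. By the h-cobordism theorem, $W\cup H$ is a ball and $W$ is a disk bundle over $S^2$. Since $W\subset W\cup H$, we have $c_1(W)=0$. So the bundle is trivial, and the second claim follows because almost complex structures on the oriented manifold $S^2\times D^4$ are classified by $c_1$.

We may also build $W\cup H$ by attaching $H$ first. The domain $W_0\cup H$ is homotopic to the subcritical domain $X_0$, and $\La^1$ is a loose link in its boundary by Lemma \ref{lem:model}(3). Thus $W\cup H$ is flexible. By Theorem \ref{thm:CE} it is deformation equivalent to the standard ball.
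\end{proof}

Let $e$ be a generator of $H^2(W;\Z)$. Since $W\cup H$ is contractible, $e$ takes the value $\pm1$ on the attaching sphere of $H$, and hence on a small sphere in $Y$ linking $U$.

\subsection{Recovering $X$ after a deformation}

\begin{prop}\label{prop:deform}
There are a compact set $K\subset W$ and a closed two-form $\Omega$ near $K$, representing a nonzero real multiple of $e$, with the following property. For every sufficiently small $s>0$, some rescaling of $X$ embeds symplectically in $(K,\omega+s\Omega)$.
\end{prop}

\begin{proof}
\emph{Pinched disks.} Let $\Gamma\subset\R_t\times\R^3$ be the trace of $\gamma_{\tau(t)}$, where $\tau(t)$ increases slowly from $0$ to $1$ and takes the value $\frac12$ once. The Reeb flow of $\alpha_0$ changes only $z$. So $\Gamma$ misses $\R\times u$, and it meets $\{\beta=0\}$ only in its boundary line, where $z=1$, and in one interior point $o$, where $z<0$.

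Insert a long piece of the symplectization of $\bdy W_0$ below the critical handles of $W$, and stack the following, in this order:
\begin{itemize}
\item the Liouville cylinder over $\La$, starting on $\bdy X_0$;
\item the trace of an isotopy from $\La$ to $\La^0$ in $Y$;
\item a piece from $\La^0$ to $\La^1$, equal to the spin of $\Gamma$ over each $\mathcal B_i$ and cylindrical elsewhere;
\item the cores of the handles attached along $\La^1$.
\end{itemize}
We obtain disjoint sets $C_1^0,\dots,C_m^0$ attached to $X_0$ along $\La$. Each is a Lagrangian $3$-disk in which one circle, the one over $o$, has collapsed to a point. Put $K_0=X_0\cup C_1^0\cup\dots\cup C_m^0$.

\smallskip
\emph{Opening the circles.} Let $\chi(t,\beta,z)\geq0$ be supported in a small ball about $o$ and equal to $1$ near $o$. For $s>0$ define $C_i^s$ by replacing the spin of $\Gamma$ with
\[
\Bigl\{\bigl(t,\ \sqrt{2c+|\beta|^2}\,e^{i\theta},\ \beta e^{-i\theta},\ z\bigr):\ (t,\beta,z)\in\Gamma,\ \theta\in S^1,\ c=se^{-t}\chi\Bigr\}.
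\]
Nothing changes near $\bdy\Gamma$, and on the rest of $\Gamma$ we now have $2c+|\beta|^2>0$. Hence $C_i^s$ is a smooth embedded disk. It converges uniformly to $C_i^0$ as $s\to0$.

Over each $\mathcal B_i$, put $\Omega=-d\chi\wedge d\theta$ where $a\neq0$. A point of $C_i^0$ with $a=0$ lies over $o$ or over $\bdy\Gamma$, and $\chi$ is constant near such a point because $|\beta|=|b|$. So $\Omega$ extends by zero to a closed form on a neighborhood of $K_0$, vanishing near $X_0$. By \eqref{eq:alpha},
\[
\omega=d(e^t\alpha_0)+d(e^tc)\wedge d\theta.
\]
On $C_i^s$ the first term vanishes and $e^tc=s\chi$. Therefore $C_i^s$ is Lagrangian for $\omega+s\Omega$.

\smallskip
\emph{The class of $\Omega$.} The space $X_0\cup\bigcup_iC_i^s$ is homotopy equivalent to $X$, hence contractible, and $K_0$ is obtained from it by collapsing $m$ disjoint circles. So $H_2(K_0)$ is generated by the spheres $\Sigma_i\subset C_i^0$ obtained by spinning an arc in $\Gamma$ from $o$ to $\bdy\Gamma$. Along this arc $\chi$ drops from $1$ to $0$, so $\int_{\Sigma_i}\Omega=\pm2\pi$.

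The plane $U_0$ is the kernel of the linear map $\nu=(a+i\bar b,\,z):\R^5\to\C\times\R$. Hence $e(\Sigma_i)$ is, up to sign, the degree of $\nu/|\nu|:\Sigma_i\to S^2$. This map is equivariant for the rotation of $S^2$. It sends the two fixed points of $\Sigma_i$ to opposite poles, since $z<0$ at one and $z=1$ at the other. Integrating the invariant area form shows that its degree is $\pm1$. All signs are independent of $i$, because the local models are identical and orient $U$ in the same way. Thus $[\Omega]=\pm2\pi e$ on $K_0$. Since $K_0$ is a neighborhood retract, the same holds near some compact neighborhood $K$ of $K_0$.

\smallskip
\emph{The embedding.} For small $s>0$, the form $\omega+s\Omega$ is symplectic on $K$ and equals $\omega$ near $X_0$. The disks $C_i^s$ lie in the interior of $K$, are Lagrangian, and begin as the cylinders over the $\La_i$. By the relative Lagrangian neighborhood theorem, the identity near $X_0$ extends to a symplectic embedding into $(K,\omega+s\Omega)$ of a neighborhood in $X$ of the union of $X_0$ and the critical cores. This neighborhood contains the skeleton of $X$, so the backward Liouville flow carries all of $X$ into it.
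\end{proof}

\section{Applications}\label{sec:applications}

It remains to choose $X$. On a contractible domain the Maslov class does not depend on a choice of trivialization.

\begin{lemma}\label{lem:torus}
For every odd $q\geq3$, some contractible Weinstein domain $X$ of dimension six contains a Lagrangian torus whose Maslov class is divisible by $q-2$.
\end{lemma}

\begin{proof}
Let $f=x^2-y^q$ and $F=\C^2\setminus\{f=0\}$, and trivialize the canonical bundle of $F$ by $\Theta=dx\wedge dy/f$. The function $\phi=|x|^2+|y|^2+|f|^{-2}$ is exhausting and strictly plurisubharmonic. It is semialgebraic, so it has finitely many critical values.

Let $\C^*$ act by $(\sigma^qx,\sigma^2y)$. The unit circle preserves $\phi$. Its moment map vanishes exactly once on each $\R_{>0}$-orbit, since $\phi$ is proper and strictly convex in $\log\sigma$ there. The function $v=x^2/f$ is invariant, and its fibers over $\C\setminus\{0,1\}$ are single free orbits because $q$ is odd. So the part of the zero level on which $|v|=2$ is a circle bundle over a circle, and it is a Lagrangian torus $T$.

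The generator $\xi=i(qx\,\bdy_x+2y\,\bdy_y)$ of the circle action satisfies
\[
\iota_\xi\Theta=i\,\frac{qx\,dy-2y\,dx}{f}=i\,xy^{1-q}\,\frac{dv}{v}.
\]
As $dv/v$ is imaginary on $T$, the Maslov class of $T$ is $2[\arg x]+2(1-q)[\arg y]$. On $T$ the function $x^2/y^q=v/(v-1)$ has positive real part, so $2[\arg x]=q[\arg y]$. The Maslov class is therefore $(2-q)[\arg y]$.

After a small perturbation of $\phi$, a large sublevel set is a Weinstein domain $F_0\simeq F$, and by Moser's theorem it still contains such a torus. The curve $\{f=0\}$ is irreducible and homeomorphic to $\C$. Hence $F_0$ has the homology of a circle, and $\pi_1(F_0)$ is normally generated by a meridian. Represent the meridian by a Legendrian knot in $\bdy F_0$, and stabilize it until its rotation number with respect to $\Theta$ is zero. Attaching a handle along this knot gives a contractible Weinstein domain $F_1$ over which $\Theta$ extends.

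Finally, attach a subcritical $2$-handle to $F_1\times D^*S^1$ along a generator of its fundamental group, with the framing for which the product trivialization extends. The result $X$ is simply connected and acyclic, hence contractible. It contains $T\times S^1$, whose Maslov class is pulled back from $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Choose an odd $q>n+4$, take $X$ from Lemma \ref{lem:torus}, and let $W$ be given by Construction \ref{constr}. Put $k=n-3$ and $V=W\times D^*T^k$.

The manifold $\C\times T^*S^1$ is the completion of a four-ball with one $1$-handle, which can be canceled. So $\C\times T^*S^1\prec\C^2$. By Proposition \ref{prop:sub} and \S\ref{subsec:weinstein},
\[
V\prec\C^3\times(T^*S^1)^k\prec\C^4\times(T^*S^1)^{k-1}\prec\dots\prec\C^n.
\]
Proposition \ref{prop:sub} also shows that $V$ is almost symplectomorphic to $D^*(S^2\times T^k)\times D^2$.

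Suppose $V$ were flexible. By Theorem \ref{thm:CE}, its completion would be symplectomorphic to $E$, by a map matching the two classes called $e$ up to sign. Trivialize the canonical bundle of $V$ as a product, using the standard trivialization on $D^*T^k$. Take $K$ and $\Omega$ from Proposition \ref{prop:deform}, and pull $\Omega$ back to the product. For every small $s>0$, the compact set $K\times T^k$ contains a torus which is Lagrangian for $\omega+s\Omega$, namely the product of $T^k$ with the image of the torus in $X$. Since $X$ is contractible, its Maslov class is pulled back from the one in Lemma \ref{lem:torus}. That class is divisible by $q-2>n+2$, which contradicts Proposition \ref{prop:bound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $M$ is a Weinstein manifold of dimension $2n\geq6$, then $V\prec B^{2n}\prec M$. So after a Weinstein homotopy, $M$ has a sublevel set deformation equivalent to $V$, and this sublevel set is not flexible.
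\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M. Abouzaid and P. Seidel, \emph{Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.

\bibitem{Bir} P. Biran, \emph{Lagrangian non-intersections}, Geom. Funct. Anal. \textbf{16} (2006).

\bibitem{CMP} R. Casals, E. Murphy and F. Presas, \emph{Geometric criteria for overtwistedness}, J. Amer. Math. Soc. \textbf{32} (2019).

\bibitem{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. \textbf{59}, 2012.

\bibitem{EGL} Y. Eliashberg, S. Ganatra and O. Lazarev, \emph{Flexible Lagrangians}, arXiv:1510.01287.

\bibitem{EG} Y. Eliashberg and M. Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. Ser. 2 \textbf{186} (1998).

\bibitem{EM} Y. Eliashberg and E. Murphy, \emph{Lagrangian caps}, Geom. Funct. Anal. \textbf{23} (2013).

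\bibitem{Got} M. Gotay, \emph{On coisotropic imbeddings of presymplectic manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982).

\bibitem{Har} R. Harris, \emph{Distinguishing between exotic symplectic structures}, arXiv:1102.0517.

\bibitem{HL} R. Harvey and H. B. Lawson, \emph{Calibrated geometries}, Acta Math. \textbf{148} (1982).

\bibitem{LS} O. Lazarev and Z. Sylvan, \emph{Prime-localized Weinstein subdomains}, arXiv:2009.09490.

\bibitem{McL} M. McLean, \emph{Lefschetz fibrations and symplectic homology}, Geom. Topol. \textbf{13} (2009).

\bibitem{Mur} E. Murphy, \emph{Loose Legendrian embeddings in high dimensional contact manifolds}, arXiv:1201.2245.

\bibitem{MS} E. Murphy and K. Siegel, \emph{Subflexible symplectic manifolds}, Geom. Topol. \textbf{22} (2018); arXiv:1510.01867.

\bibitem{Sei} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Lecture Notes in Math. \textbf{1938}, Springer, 2008.

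\bibitem{SS} P. Seidel and I. Smith, \emph{The symplectic topology of Ramanujam's surface}, Comment. Math. Helv. \textbf{80} (2005).

\bibitem{Sie} K. Siegel, \emph{Squared Dehn twists and deformed symplectic invariants}, arXiv:1609.08545.

\bibitem{Vit} C. Viterbo, \emph{A new obstruction to embedding Lagrangian tori}, Invent. Math. \textbf{100} (1990), 301--320.

\end{thebibliography}

\end{document}
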